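\documentclass[a4paper,12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,booktabs,tcolorbox}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title{On the quantum flat space limit of near-BPS $AdS_4$ black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The BPS Kerr-Newman-$AdS_4$ black hole was recently shown to have a flat space limit in which its spin vanishes, with an entropy that can be recovered from ABJM theory. We extend the bulk limit from the leading saddle to the quantum partition function and the near-BPS spectrum. We send the AdS radius to infinity while keeping the classical spin $\kappa$ fixed. The soft modes are then governed by a deformation of the $\mathcal{N}=4$ super-Schwarzian with $\mathfrak{su}(2|1)$ supersymmetry, which is determined by symmetry and is one-loop exact. Its spectrum, which we obtain in closed form, interpolates between the known flat space and AdS spectra. The index is $e^{S_0}\sin(2\pi\kappa)/2\pi\kappa$. For $\kappa<1/2$ all BPS primaries are chiral, so supersymmetry is enhanced already at finite AdS radius. On the dual side, for four independent charges, the large $N$ saddle of the ABJM index reproduces both constants of the flat space theory: its real part gives the entropy, and its imaginary part gives the coupling that sets the specific heat and the mass gap.}

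\begin{document}
\maketitle

\section{Introduction}

Which quantum states of a supersymmetric black hole in AdS become the microstates of a supersymmetric black hole in flat space? And how does a spectrum governed by two supercharges turn into one governed by four? We answer both questions for electric black holes of four-dimensional $\mathcal{N}=2$ gauged supergravity.

\subsection*{Motivation: a quantised spin that goes to zero}

Vicente Marto, Ramakrishnan and Vandoren \cite{MRV} observed that the BPS Kerr-Newman-$AdS_4$ black hole has a regular flat space limit. One sends the AdS radius $\ell$ to infinity and the rotation parameter $a$ to zero, with $r_h^2=a\ell$ fixed. The result is the BPS Reissner-Nordstr\"om black hole, which preserves twice as many supercharges. For pairwise equal charges they recovered its entropy from a Carroll-like limit of the ABJM free energy.

These results concern the leading saddle. Along the limit, the spin of the solution is
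\be\label{kappa0}
\kappa=\frac{r_h^3}{G_N\,\ell}\,,
\ee
which goes to zero continuously. Angular momentum is quantised, so the limit has to cross a regime $\kappa\sim1$ in which the saddle cannot be trusted. The quantum theory is known on either side of this regime. In flat space it is the $\mathcal{N}=4$ super-Schwarzian \cite{HITZ}. For AdS black holes with macroscopic spin it is the $\mathcal{N}=2$ super-Schwarzian \cite{BHIT,HT}. Neither applies in between.

We derive and solve the theory that holds at every fixed $\kappa$. The main results are the partition function \eqref{Zbh}, the index \eqref{index} and the spectrum \eqref{short}--\eqref{long}. They contain the flat space spectrum of \cite{HITZ} and the small black hole regime of \cite{HT} as limits. The supersymmetry algebra is $\mathfrak{su}(2|1)$, familiar from deformed supersymmetric mechanics \cite{Smilga,IS}. To our knowledge its Schwarzian realisation is new. It lies outside the classification of \cite{HST}, which assumes that the action generates pure time translations.

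\subsection*{Dual limits and the mass gap}

The low temperature partition function of a flat space black hole depends on two constants, the extremal entropy $S_0$ and the Schwarzian coupling $\Phi$. The field theory limit of \cite{MRV} gives the first. We will see that $\Phi=\ell\kappa$, and that $2\pi\kappa$ is the phase of the index saddle. The ABJM index therefore gives the second constant as well, and we verify this for four independent charges. Related earlier work includes the thermodynamics of flat space index saddles \cite{IKT,Hristov}, the field theory description of small $AdS_5$ black holes \cite{CJK}, and the use of the entropy function for classical near-BPS thermodynamics in $AdS_4$ \cite{LP}.

Our bulk derivation is an effective field theory computation at leading order in $e^{S_0}$. It takes as input the flat space soft mode theory of \cite{HITZ} and the localisation method of \cite{SW}. The step from partition function to spectrum is an exact identity. The comparison with ABJM is made at the level of the large $N$ saddle, and we state its range of validity in section \ref{sec:validity}.
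\\

\noindent\textbf{Outline. }Section \ref{sec:classical} defines the limit and evaluates the on-shell action. Section \ref{sec:quantum} derives the effective theory and its partition function, and section \ref{sec:spectrum} gives the spectrum, which is summarised in section \ref{sec:summary}. Section \ref{sec:abjm} treats ABJM. The Fourier transform that yields the spectrum is carried out in Appendix \ref{app}.

\section{Near-BPS black holes in the flat space limit}\label{sec:classical}

We set $G_N=1$ and $g=1/\ell$. Mass and charge are related to the dilatation generator and the R-charge by $M=gD$ and $Q=gR$, and the BPS bound is $M\geq Q+gJ$. We measure energies from the flat space BPS bound,
\be
E=M-Q=g(D-R)\,.
\ee

\subsection{A scaling limit at fixed spin}

In minimal gauged supergravity, the mass of the Kerr-Newman-$AdS_4$ black hole with entropy $S=\pi A$ is given by \cite{CCK}
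\be
M^2=\frac{(A+Q^2+g^2A^2)^2}{4A}+J^2\left(\frac1A+g^2\right).
\ee
Using $(A+Q^2+g^2A^2)^2-4AQ^2=(A+g^2A^2-Q^2)^2+4g^2Q^2A^2$, this becomes
\be\label{squares}
M^2-(Q+gJ)^2=\frac{(A+g^2A^2-Q^2)^2+4(J-gQA)^2}{4A}\,.
\ee
The BPS black hole is the point where both squares vanish. For $gQ\ll1$ it has entropy $S_0=\pi Q^2$ and spin $gQ^3$, in agreement with \eqref{kappa0}. Writing $\Phi=Q^3$, we study the limit
\begin{tcolorbox}
\be\label{limit}
g\to0\,,\qquad Q\to\infty\,,\qquad \kappa\equiv g\Phi\ \text{ and }\ t\equiv\frac{\beta}{2\Phi}\ \text{ fixed.}
\ee
\end{tcolorbox}
\noindent Note that $\beta g=2t\kappa$. This is a flat space limit, because $r_h/\ell=gQ=\pi\kappa/S_0\to0$. With units restored, it is the limit of \cite{MRV} taken together with the semiclassical limit $G_N\to0$ at fixed $G_N\ell$. Sending $\ell\to\infty$ first corresponds to $\kappa=0$.

Put $S=S_0+2\pi s$, with $s$ and $J$ of order one. Then $A+g^2A^2-Q^2\to2s$ and $gQA\to\kappa$, up to terms of order $1/S_0$. Equation \eqref{squares} gives $E-gJ=[s^2+(J-\kappa)^2]/2\Phi$, or equivalently
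\be\label{Eclass}
E=\frac{s^2+J^2+\kappa^2}{2\Phi}\,.
\ee
At fixed spin, the only classical effect of the cosmological constant is a shift of the energy by $\kappa^2/2\Phi$.

\subsection{On-shell action}

We consider the fixed charge partition function
\be\label{trace}
Z(\beta,x)=\text{Tr}_R\;e^{-\beta E+2ixJ_3}\,.
\ee
Since $2J_3$ is an integer, there is one saddle for each $x_n=x+2\pi n$, $n\in\mathbb{Z}$.\footnote{As in \cite{HITZ}, we do not impose a spin-charge relation.} Extremising $S-\beta E+2ix_nJ$ with \eqref{Eclass} gives $s=\pi/t$, $J=ix_n/t$ and
\be\label{onshell}
-I_n=S_0+\frac{\pi^2-x_n^2}{t}-t\kappa^2\,.
\ee

\subsection{Four independent charges}\label{sec:stu}

The same structure holds in the $U(1)^4$ model, where $Q=\sum_IQ_I$. Its static black holes are \cite{DL,CG}
\be
ds^2=\frac{U}{W}d\tau^2+W\left(\frac{dr^2}{U}+d\Omega_2^2\right),\qquad W^2=\prod_{I=1}^4(r+p_I)\,,\qquad U=r^2-m^2+g^2W^2\,,
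\ee
with $M=\frac14\sum_Ip_I$, $16Q_I^2=p_I^2-m^2$ and $S=\pi W(r_+)$, where $U(r_+)=0$. Let $e_k$ be the elementary symmetric polynomials of the $Q_I$. We take the limit \eqref{limit} with fixed charge ratios, so that $m$ and $r_+$ are of order $1/Q$. To leading order,
\be
E=\frac{m^2e_3}{32\,e_4}\,,\qquad m^2=r_+^2+256\,g^2e_4\,,\qquad S=16\pi\sqrt{e_4}+2\pi\,\frac{r_+e_3}{\sqrt{e_4}}\,.
\ee
Eliminating $m$ and $r_+$ gives $E=s^2/(32e_3)+8g^2e_3$. This is \eqref{Eclass} at $J=0$, with
\be\label{stu}
S_0=16\pi\sqrt{e_4(Q)}\,,\qquad \Phi=16\,e_3(Q)\,,\qquad \kappa=g\Phi\,.
\ee
The term $J^2/2\Phi$ is already present in flat space, where supersymmetry ties its coefficient to that of $s^2$ \cite{HITZ,HST}. As a check, pairwise equal charges give $\kappa=32gQ_1Q_2(Q_1+Q_2)$, which is the small $g$ spin of the BPS solution used in \cite{MRV}. Everything in sections \ref{sec:quantum} and \ref{sec:spectrum} applies to both models.

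\section{Quantum corrections}\label{sec:quantum}

\subsection{Setup}\label{sec:setup}

The symmetry of the gauged theory is $\mathfrak{osp}(2|4)$. Let $\cQ_\pm$ be the supercharges with $D=\frac12$, $R=1$ and $J_3=\pm\frac12$. Together with their conjugates, $E$ and $\vec J$, they generate $\mathfrak{su}(2|1)$. In particular,
\be\label{su21}
\{\cQ_\pm,\cQ_\pm^\dagger\}=E\pm gJ_3\,,\qquad [E,\cQ_\pm]=-\frac g2\,\cQ_\pm\,.
\ee
At $g=0$ these are the four supercharges preserved by the flat BPS black hole. In the limit \eqref{limit}, $g$ is comparable to the temperature, so the deformation cannot be dropped.

There are two other kinds of excitation with energies of order $g$. The first is the motion of the centre of mass. The raising operators of $\mathfrak{osp}(2|4)$ outside $\mathfrak{su}(2|1)$ are three translations with $E=g$ and two supercharges with $E=3g/2$. Their brackets with their conjugates are proportional to $R$, up to terms of order one. At large $R$ they therefore act as free oscillators, and contribute
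\be
Z_{\rm cm}=\frac{(1+e^{-3\beta g/2+ix})(1+e^{-3\beta g/2-ix})}{\prod_{m=-1}^{1}(1-e^{-\beta g+2imx})}\,.
\ee

The second is the gas of supergravity quanta in global AdS, with free partition function $Z_{\rm gas}$. It decouples from the black hole. A quantum of frequency $g$ in a volume $g^{-3}$ has metric perturbation $h\sim g$, field strength $F\sim g^2$ and gravitino amplitude $\psi\sim g^{3/2}$. Its couplings to the energy, spin and supercharge of the throat are $Eh$, $JF$ and $\cQ\psi$, all of order $g^2$. The centre of mass oscillates with amplitude $(gQ)^{-1/2}$, which gives a dipole coupling of order $g\sqrt{gQ}$. The static field of the black hole shifts the energy of a quantum by an amount of order $g\cdot gQ$. Each of these is much smaller than the temperature, and hence
\be
Z=Z_{\rm gas}\,Z_{\rm cm}\,Z_{\rm bh}\,.
\ee
Our task is to compute $Z_{\rm bh}$. Every $\mathfrak{su}(2|1)$ multiplet that it counts generates one superconformal multiplet.

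The supercharges change $R$ by one unit, while \eqref{trace} is taken at fixed $R$. However, $\partial_RS_0=O(gQ)$ and $\partial_R\log\Phi=O(1/R)$ both vanish in the limit. Neighbouring sectors are thus described by the same effective theory, and we identify them. Equivalently, if $R$ is fixed by integrating over an R-symmetry holonomy, the saddle lies at a holonomy of order $gQ$ and has width of order $g$. The determinants below can then be evaluated at zero holonomy.

\subsection{Effective action}\label{sec:action}

We first recall the theory at $g=0$ \cite{HITZ} (see also \cite{AH}). The soft modes of the throat parametrise the connected supermanifold
\be
\cM=\text{Diff}(S^{1|4})/PSU(1,1|2)\,,
\ee
which is a coadjoint orbit of the small $\mathcal{N}=4$ superconformal algebra. The measure is the one defined by its symplectic form $\varpi$. The $PSU(1,1|2)$ invariant local operators are differential polynomials in $\cW=(L,T^a,G,\bar G)$. These have dimensions $(2,1,\frac32,\frac32)$ and represent the energy, the angular momentum and the supercharges.

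Super-reparametrisations act transitively on $\cM$. The one with parameters $X=(\xi,\lambda^a,\bar\epsilon,\epsilon)$ is generated by
\be
\langle X,\cW\rangle=\oint d\tau\,\big(\xi L+\lambda^aT^a+\bar\epsilon\,G+\epsilon\,\bar G\big)\,.
\ee
The action $I_0=-\Phi\oint L$ generates time translations, which means that
\be\label{dI0}
\delta_XI_0=\Phi\,\langle X,\partial_\tau\cW\rangle\,.
\ee
The equations of motion are thus the conservation laws of the charges.

We now switch on $g$. Since $gr_h\to0$, the throat is that of the ungauged theory. The space $\cM$, its measure and the topological term $S_0$ are unchanged. The gauging can add terms to the action, and these are local in $\tau$ because the other light modes have decoupled. We determine them in three steps.

\paragraph{Power counting.} A term of dimension $d$ and order $g^p$ has a coefficient of order $r_h^{1+d+p}g^p/G_N$, with loops giving further powers of $1/S_0$. In the limit, $r_h/\beta\sim gr_h\sim1/S_0$, so its contribution to the action scales as $S_0^{2-d-p}$. For $p\geq1$ only two possibilities survive: a constant in the Lagrangian, and a term $I_1$ with $p=d=1$.

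\paragraph{The variation of $I_1$.} No invariant singlet of dimension one can be built from $\cW$. There can still be a term of Wess-Zumino type, for which only the variation is invariant and local. The parameters in $X$ have dimensions $(-1,0,-\frac12,-\frac12)$. Covariance under rotations and R-symmetry then allows only
\be
\delta_XI_1=g\Phi\oint d\tau\,\Big[\xi\,(b_1L+b_2T^aT^a)+b_3\,\lambda^aT^a+b_4\,\bar\epsilon\,G+b_5\,\epsilon\,\bar G\Big].
\ee
Time translations and rotations are symmetries, so this must vanish for constant $\xi$ and $\lambda^a$. Hence $b_1=b_2=b_3=0$.

\paragraph{Matching to the AdS algebra.} The fermionic equations of motion are now $\partial_\tau G+gb_4G=0$ and $\partial_\tau\bar G+gb_5\bar G=0$. There is no fermionic operator of lower dimension with which $G$ could mix, so it still represents $\cQ$. The Heisenberg equation $\partial_\tau\cQ=[E,\cQ]$ and the exact algebra \eqref{su21} then give $b_4=\frac12$. In the same way $b_5=-\frac12$.
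\\

Let $B$ be the outer automorphism that acts as $+1$ on $G$, as $-1$ on $\bar G$, and as zero on $L$ and $T^a$. Adding \eqref{dI0}, we have found that the full action obeys
\begin{tcolorbox}
\be\label{dI}
\delta_XI=\Phi\,\langle X,V\cW\rangle\,,\qquad V=\partial_\tau+\frac g2\,B\,.
\ee
\end{tcolorbox}
\noindent In other words, $I/\Phi$ is the moment map of the flow $V$ on $\cM$.

Such a function exists. The automorphism $B$ preserves the central extension and fixes the bosonic base point of the orbit, so it acts on $\cM$ preserving $\varpi$. The one-form $\iota_B\varpi$ is then closed, and it is exact because it vanishes on the bosonic submanifold. The function is also unique up to a constant, because the $X$ act transitively. On bosonic configurations $I$ equals $I_0$ plus this constant, and \eqref{onshell} identifies the constant as $t\kappa^2$.

For illustration, around the disc at $x=0$ we have $G\propto(\partial_\tau^2+\pi^2/\beta^2)\eta$, where $\eta$ is the boundary gravitino mode. The quadratic fermionic action is therefore proportional to
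\be
\Phi\oint d\tau\;\bar\eta\,\Big(\partial_\tau+\frac g2\Big)\Big(\partial_\tau^2+\frac{\pi^2}{\beta^2}\Big)\eta\,.
\ee
Two roots of the kinetic operator are $PSU(1,1|2)$ gauge modes. The third is the global AdS supersymmetry.

\subsection{Partition function}

Since the action is a moment map, the Duistermaat-Heckman argument of \cite{SW} applies and the path integral is one-loop exact. The chemical potential $x$ enters through twisted boundary conditions. For generic $x$, the fixed points of $V$ have $G=\bar G=0$ and are the saddles \eqref{onshell}.

At each fixed point, a conjugate pair of bosonic modes contributes the inverse of its weight under $\Phi V$, and a pair of fermionic modes contributes the weight itself. The $PSU(1,1|2)$ modes are omitted. The weights of $-i\beta V$ at the $n$-th saddle, one for each pair, are
\be
\begin{aligned}
\text{reparametrisations:}&\quad 2\pi m\,, &&m\geq2\,,\\
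\text{rotations:}&\quad 2\pi m\,,\quad 2\pi m\pm2x_n\,, &&m\geq1\,,\\
\text{fermions:}&\quad 2\pi r\pm x_n-it\kappa\,, &&r\in\mathbb{Z}+\tfrac12\,,\ |r|\geq\tfrac32\,.
\end{aligned}
\ee
These are the flat space weights \cite{HITZ,HST}, except for the shift $-i\beta g/2=-it\kappa$ produced by $B$.

With zeta function regularisation, the three lines give the powers $t^{-3/2}$, $t^{-3/2}$ and $t^4$. The remaining products converge once $r$ is paired with $-r$:
\be
\prod_{m\geq1}\Big(1-\frac{x_n^2}{\pi^2m^2}\Big)^{-1}=\frac{x_n}{\sin x}\,,\qquad
\prod_{r\geq3/2}\Big(1-\frac{w^2}{4\pi^2r^2}\Big)=\frac{\pi^2\cos(w/2)}{\pi^2-w^2}\,.
\ee
The second product appears twice, with $w=x_n\pm it\kappa$. The two cosines multiply to $\frac12(\cos x+\cosh t\kappa)$. Defining $d_\pm(x)=\pi^2-(x\pm it\kappa)^2$, we arrive at
\begin{tcolorbox}
\be\label{Zbh}
Z_{\rm bh}=2t\,e^{S_0}\;\frac{\cos x+\cosh t\kappa}{\sin x}\sum_{n\in\mathbb{Z}}\frac{x_n\,e^{(\pi^2-x_n^2)/t\,-\,t\kappa^2}}{d_+(x_n)\,d_-(x_n)}\,.
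\ee
\end{tcolorbox}
\noindent The overall constant does not depend on $\kappa$, and we have absorbed it into $S_0$. As we now show, $e^{S_0}$ is then the index of the flat space black hole. It includes the usual subleading corrections to the area law.

\subsection{The index}\label{sec:index}

Write $u=x+it\kappa$ and $u_n=u+2\pi n$. We will use the two identities
\be\label{ids}
\frac{x}{d_+d_-}=\frac{1}{4it\kappa}\Big(\frac1{d_+}-\frac1{d_-}\Big),\qquad
\frac{\pi^2-x^2}{t}-t\kappa^2=\frac{\pi^2-u^2}{t}+2i\kappa u\,.
\ee
At $u=\pi$, the weight in \eqref{trace} becomes $(-1)^{2J_3}e^{-\beta(E-gJ_3)}$, so $Z_{\rm bh}$ is the index of $\cQ_-$. For $u=\pi+\varepsilon$ we have $(\cos x+\cosh t\kappa)/\sin x=-\varepsilon+O(\varepsilon^2)$. This zero is compensated only for $n=0$ and $n=-1$, where $1/d_+\simeq\mp1/(2\pi\varepsilon)$. Hence
\be\label{index}
\mathcal{I}=\frac{e^{S_0+2\pi i\kappa}}{4\pi i\kappa}-\frac{e^{S_0-2\pi i\kappa}}{4\pi i\kappa}=e^{S_0}\,\frac{\sin2\pi\kappa}{2\pi\kappa}\,.
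\ee

The temperature has dropped out, as it must. This tests both the determinants and the constant $t\kappa^2$, which we took from the classical solution. Any other constant, including a quantum shift of $E$ proportional to $g$, would multiply \eqref{index} by an exponential in $\beta$. Supersymmetry alone thus forces the energy shift in \eqref{Eclass}.

Each of the two saddles in \eqref{index} diverges as $\kappa\to0$. The flat space limit exists only for their sum.

\section{The near-BPS spectrum}\label{sec:spectrum}

\subsection{Multiplets}

We label the unitary multiplets of $\mathfrak{su}(2|1)$ by their largest spin $j$, and write $(j)_E$ for a spin $j$ representation of energy $E$. They are
\be
\begin{aligned}
\text{long:}&\quad (j)_{\cE}\oplus(j-\tfrac12)_{\cE+g/2}\oplus(j-\tfrac12)_{\cE-g/2}\oplus(j-1)_{\cE}\,, &&j\geq\tfrac12\,,\ \ \cE>gj\,,\\
\text{short:}&\quad (j)_{gj}\oplus(j-\tfrac12)_{gj+g/2}\,, &&j\geq0\,,
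\end{aligned}
\ee
where negative spins are omitted. The short multiplet with $j=0$ is a singlet, and corresponds to a chiral primary with $D=R$. For $j\geq\frac12$ it corresponds to a semishort superconformal multiplet, whose primary has spin $j-\frac12$ and $D=R+j+\frac12$ \cite{CDI}.

With $\chi_j=\sin[(2j+1)x]/\sin x$, the characters are $e^{-\beta\cE}\chi^{\rm L}_j$ and $\chi_j^{\rm S}$, where
\be\label{chars}
\chi^{\rm L}_j=2(\cos x+\cosh t\kappa)\,\chi_{j-1/2}\,,\qquad \chi_j^{\rm S}=e^{-2jt\kappa}\big(\chi_j+e^{-t\kappa}\chi_{j-1/2}\big)\,.
\ee
At the unitarity bound a long multiplet splits into two short ones,
\be\label{split}
e^{-2jt\kappa}\chi_j^{\rm L}=\chi_j^{\rm S}+\chi^{\rm S}_{j-1/2}\,.
\ee

\subsection{Density of states}

We prove in Appendix \ref{app} that, for all $t>0$ and $\kappa>0$,
\be\label{decomp}
Z_{\rm bh}=N_{\rm BPS}\,\chi^{\rm S}_{j_0}+\sum_{j\geq1/2}\chi_j^{\rm L}\int_{\cE_j}^\infty d\cE\,\rho_j(\cE)\,e^{-\beta\cE}\,,\qquad \cE_j=\frac{j^2+\kappa^2}{2\Phi}\,,
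\ee
where
\begin{tcolorbox}
\begin{align}
j_0&=\tfrac12\lfloor2\kappa\rfloor\,,\qquad N_{\rm BPS}=e^{S_0}\,\frac{|\sin2\pi\kappa|}{2\pi\kappa}\,,\label{short}\\[1mm]
\rho_j(\cE)&=e^{S_0}\,\frac{j\,\sinh\!\big(2\pi\sqrt{2\Phi(\cE-\cE_j)}\big)}{2\pi^2\Phi\,(\cE^2-g^2j^2)}\,.\label{long}
\end{align}
\end{tcolorbox}
\noindent All multiplicities are non-negative. The long multiplets respect the unitarity bound, since $\cE_j-gj=(j-\kappa)^2/2\Phi$. We imposed neither property, so both are checks on \eqref{Zbh}.

The short multiplets all have the same spin. Each contributes $(-1)^{2j_0}$ to \eqref{index}, so there are no cancellations and $N_{\rm BPS}=|\mathcal{I}|$. The long multiplets are separated from the BPS bound by
\be\label{gap}
E_{\rm gap}=\min_{j\in\{\frac12,1,\frac32,\dots\}}\frac{(j-\kappa)^2}{2\Phi}\,.
\ee
When $\kappa$ passes through a positive multiple of $\frac12$, the gap closes, $N_{\rm BPS}$ vanishes at order $e^{S_0}$, and $j_0$ jumps by $\frac12$. This is how the quantised spin follows the classical one.

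\subsection{Flat space and AdS limits}

\paragraph{Flat space.} For $\kappa<\frac12$, that is for $\ell>2\Phi$, we have $j_0=0$. The BPS primaries are then chiral, and are annihilated by all four supercharges of $\mathfrak{su}(2|1)$. The doubling of supersymmetry noted in \cite{MRV} therefore happens at a finite AdS radius, although the classical solution preserves only two supercharges for any $\kappa>0$.

As $\kappa\to0$, the number of these states tends to $e^{S_0}$ and the gap tends to $1/8\Phi$. The spectrum becomes that of the $\mathcal{N}=4$ super-Schwarzian \cite{HITZ}.\footnote{In eq.~(1.3) of \cite{HITZ} the coefficient of the continuum is printed as $1/4\pi^2$. Our value $1/2\pi^2$ can be checked at $\kappa=x=0$ and $t\to0$, where both sides of \eqref{decomp} behave as $4t\,e^{S_0+\pi^2/t}/\pi^4$.} The flat space BPS microstates thus come from AdS chiral primaries. In \cite{MRV}, both the static extremal non-BPS solution and the rotating BPS solution were found to reduce to the flat BPS black hole. For $\kappa\ll1$ their spins differ by much less than one unit and their energies by much less than the gap, so they do not describe different states.

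\paragraph{AdS.} Now take $\kappa\gg1$ with $t$ and $u$ fixed, so that $\beta g\gg1$. Then $(\cos x+\cosh t\kappa)/\sin x\to2ie^{-iu/2}\cos(u/2)$, and the term $1/d_-$ in \eqref{ids} is suppressed by $(t\kappa)^{-2}$. We find
\be\label{N2}
Z_{\rm bh}\simeq\frac{e^{S_0}}{2\pi\kappa}\sum_{n\in\mathbb{Z}}e^{iu_n(2\kappa-1/2)}\;\frac{2\pi\cos(u_n/2)}{\pi^2-u_n^2}\;e^{(\pi^2-u_n^2)/t}\,.
\ee
With $u=2\pi\alpha$, this is the $\mathcal{N}=2$ super-Schwarzian partition function, eq.~(1.1) of \cite{HT}, with energy scale $1/\Phi$ and with the charge $2J_3$ measured from $2\kappa-\frac12$. The matching also fixes its normalisation in terms of flat space data. The entropy parameter of the AdS theory is $S_0-\log(2\pi\kappa)$.

\section{Collecting all results}\label{sec:summary}

Table \ref{tab} follows the BPS states from AdS to flat space. The last column counts the supercharges of $\mathfrak{su}(2|1)$ that annihilate the highest weight state of a short multiplet. The first and last rows were known, apart from the normalisation in the first. The two middle rows, and the continuum \eqref{long} that accompanies them, are new.

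\begin{table}[h]
\centering
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llllc}
\toprule
\textbf{Regime} & \textbf{Effective theory} & \textbf{Spin} $j_0$ & $N_{\rm BPS}\,e^{-S_0}$ & \textbf{Supercharges}\\
\midrule
$\kappa\gg1$, $\beta g\gg1$ & $\mathcal{N}=2$ \cite{HT} & $\simeq\kappa$ & $|\sin2\pi\kappa|/2\pi\kappa$ & 2\\
$\kappa>\frac12$ & $\mathfrak{su}(2|1)$ & $\frac12\lfloor2\kappa\rfloor$ & $|\sin2\pi\kappa|/2\pi\kappa$ & 2\\
$0<\kappa<\frac12$ & $\mathfrak{su}(2|1)$ & $0$ & $\sin(2\pi\kappa)/2\pi\kappa$ & 4\\
$\kappa=0$ & $\mathcal{N}=4$ \cite{HITZ} & $0$ & $1$ & 4\\
\bottomrule
\end{tabular}
\caption{BPS black hole states along the flat space limit.}\label{tab}
\end{table}

\section{Carroll-like limit of ABJM and the mass gap}\label{sec:abjm}

\subsection{The large $N$ index}

Let $R_I$ be the four R-charges of ABJM theory, with $R=\frac12\sum_IR_I$. The dictionary is \cite{NPZ,MRV}
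\be\label{dict}
Q_I=\frac g2R_I\,,\qquad c\equiv\frac{\ell^2}{G_N}=\frac{2\sqrt2}{3}\,k^{1/2}N^{3/2}\,.
\ee
The superconformal index is $\text{Tr}\,(-1)^{2J_3}e^{-\sum_I\Delta_Iq_I}$, with $q_I=R_I+J_3$. At large $N$ it has a saddle with
\be\label{F}
\log Z_{\rm ABJM}=-ic\,\frac{\sqrt{\Delta_1\Delta_2\Delta_3\Delta_4}}{\omega}\,,\qquad \sum_I\Delta_I-2\omega=2\pi i\,.
\ee
This was derived for small $\omega$ in \cite{CHK,NPZ}. For finite $\omega$ it follows from the large $N$ analysis of \cite{CHMPZ}, where it is worked out for $k=1$. We use it as an analytic function of the potentials. Since the coefficients of the index are real, it comes with a complex conjugate saddle, and the pair produces oscillations as in \cite{ACKKN}.

The Legendre transform is standard \cite{CHKN}. We extremise $\cS=\log Z_{\rm ABJM}+\sum_I\Delta_Iq_I$ and define $\Lambda$ by $\log Z_{\rm ABJM}=-2\omega\Lambda$. The stationarity conditions are $\Delta_I(q_I+\Lambda)=\omega\Lambda$. Their sum gives $\cS=\Lambda(2\omega-\sum_I\Delta_I)=-2\pi i\Lambda$. Their product, combined with \eqref{F}, gives $\prod_I(q_I+\Lambda)=-c^2\Lambda^2/4$. Hence
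\be\label{quartic}
\cS^2=\frac{16\pi^2}{c^2}\prod_{I=1}^4\Big(q_I+\frac{i\cS}{2\pi}\Big).
\ee

\subsection{Entropy and coupling in the flat space limit}

Let the $q_I$ be positive, of a common order $q\ll c$. By the implicit function theorem, \eqref{quartic} has exactly one root with $\cS/q\to0$ and positive real part, and it is analytic in $1/c$. One iteration gives
\be\label{expansion}
\cS=\frac{4\pi\sqrt{e_4(q)}}{c}+2\pi i\,\frac{2e_3(q)}{c^2}+O\Big(\frac{q^4}{c^3}\Big).
\ee
The series alternates between real and imaginary terms, so each of the two displayed terms has relative corrections of order $q^2/c^2$.

The limit \eqref{limit} corresponds to $q\sim c^{2/3}$. There the remainder in \eqref{expansion} vanishes, and we may replace $q_I$ by $R_I$. The conjugate pair of saddles then has exponents $S_0\pm2\pi i\kappa$, as in \eqref{index}. Using $\Phi=\ell\kappa$, we read off
\begin{tcolorbox}
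\be\label{result}
S_0=\frac{3\sqrt2\,\pi\sqrt{R_1R_2R_3R_4}}{k^{1/2}N^{3/2}}\,,\qquad
\frac{\Phi}{\ell}=\frac{9}{4kN^3}\sum_{I<J<K}R_IR_JR_K\,.
\ee
\end{tcolorbox}
\noindent With the dictionary \eqref{dict} and $G_N=1$, these become $S_0=16\pi\sqrt{e_4(Q)}$ and $\Phi=16e_3(Q)$. The AdS radius has cancelled, and both agree with the values \eqref{stu} obtained from non-extremal black holes.

For equal charges, the first formula is the entropy found in \cite{MRV}. The second determines the near-extremal entropy $S_0+4\pi^2\Phi/\beta$ and the gap $1/8\Phi$ of the asymptotically flat black hole. The index has access to these non-BPS quantities because $\mathfrak{su}(2|1)$ supersymmetry ties $\Phi$ to the spin of the BPS states.

The same solution gives the grand canonical limit, which was left open in \cite{MRV}. We have $\Delta_I=\partial\cS/\partial q_I\simeq S_0/2R_I\to0$, so $\omega\to-\pi i$. The flat space limit therefore lies outside the Cardy regime, and the finite $\omega$ form of \eqref{F} is needed. Setting $\Delta_I=g\varphi_I/2$, we get
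\be
\log Z_{\rm ABJM}\to-S_0=-\frac{\sqrt{\varphi_1\varphi_2\varphi_3\varphi_4}}{4\pi}\,,
\ee
which is minus the action of the flat space index saddle found in \cite{Hristov}.

\subsection{Range of validity}\label{sec:validity}

The results of sections \ref{sec:quantum} and \ref{sec:spectrum} are statements about four-dimensional supergravity, which is also the bulk setting of \cite{MRV}. In M-theory on $S^7$ there is in addition a Kaluza-Klein tower with spacing of order $g$. For $k=1$ we have $r_h/\ell\sim q/N^{3/2}$, while the eleven-dimensional Planck length is of order $\ell N^{-1/6}$. The horizon exceeds this length only for $q\gg N^{4/3}$.

The classical relations \eqref{result} hold to leading order for all $q\ll c$, and in particular in the controlled window $N^{4/3}\ll q\ll N^{3/2}$. The crossover $\kappa\sim1$ occurs at $q\sim N$, and the scaling of \cite{MRV} has $q\sim N^{3/4}$. Both lie below this window. We therefore do not claim that the saddle \eqref{F} dominates the ABJM index there, or that \eqref{short} and \eqref{long} give the ABJM spectrum at those charges. We have also not derived the prefactor $1/(4\pi i\kappa)$ in \eqref{index} from field theory.

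\section{Discussion}

\subsection{Concluding remarks}

We have followed the near-BPS spectrum of an $AdS_4$ black hole all the way to flat space. The cosmological constant enters the throat dynamics through a single Wess-Zumino term, whose coefficient is fixed by the AdS superalgebra. No new parameter is needed, so the flat space constants $S_0$ and $\Phi$ determine the spectrum at every $\kappa$. Conversely, the AdS index saddle determines both constants. The $\mathcal{N}=2$ description \cite{HT} covers $\kappa\gg1$, and \eqref{N2} shows that the two descriptions overlap.

\subsection{Chiral primaries and further directions}

Suppose that an $\mathcal{N}=2$ SCFT is dual to minimal gauged supergravity with a cutoff far above the AdS scale. Then $S_0\simeq\pi R^2/c$ and $\kappa\simeq R^3/c^2$. By \eqref{short}, the theory has $e^{S_0}\sin(2\pi\kappa)/2\pi\kappa$ chiral primaries of charge $R$, provided that $\kappa<\frac12$ and the horizon is larger than the cutoff length. It would be interesting to know whether any chiral ring can grow in this way, since scale separation with this much supersymmetry is expected to be obstructed \cite{CD}.

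The argument of section \ref{sec:action} used only the flat space throat and the AdS superalgebra. It should have an analogue for small $AdS_5$ black holes. Including the Kaluza-Klein modes, and topologies beyond the disc, remains open.

\appendix
\section{Character decomposition of the partition function}\label{app}

Here we derive \eqref{decomp}--\eqref{long} from \eqref{Zbh}. For $\kappa>0$ the summand of \eqref{Zbh} is a smooth, odd and rapidly decreasing function of real $x_n$, so Poisson summation applies. Define, for $j\in\frac12\mathbb{Z}$,
\be
F_j=\int_{\mathbb{R}}dx\;\frac{e^{(\pi^2-x^2)/t-t\kappa^2-2ijx}}{d_+(x)}\,.
\ee
By the first identity in \eqref{ids} and $d_-(x)=d_+(-x)$, the Fourier transform of the summand at frequency $2j$ is $(F_j-F_{-j})/4it\kappa$. Combining $j$ with $-j$ produces $\sin2jx=\chi_{j-1/2}\sin x$, and with \eqref{chars} we obtain
\be\label{poisson}
Z_{\rm bh}=e^{S_0}\sum_{j\geq1/2}\chi_j^{\rm L}\;\frac{F_j-F_{-j}}{4\pi\kappa}\,.
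\ee

We change variable to $u=x+it\kappa$ and use the second identity in \eqref{ids}. This gives $F_j=e^{-2jt\kappa}h(j-\kappa,t)$, where
\be
h(\nu,t)=\int_{\mathbb{R}+i}du\;\frac{e^{(\pi^2-u^2)/t-2i\nu u}}{\pi^2-u^2}\,.
\ee
We have moved the contour from $\text{Im}\,u=t\kappa$ to $\text{Im}\,u=1$, which crosses no poles.

As $t\to\infty$, dominated convergence lets us drop the Gaussian. For $\nu\leq0$ we close the contour above and get zero. For $\nu>0$ we close it below and pick up the poles at $u=\pm\pi$. Thus $h(\nu,\infty)=2\,\Theta(\nu)\sin2\pi\nu$.

A derivative with respect to $t$ removes the denominator and leaves a Gaussian integral,
\be
-\partial_th=\sqrt\pi\,t^{-3/2}e^{\pi^2/t-t\nu^2}=\frac2\pi\int_0^\infty ds\,s\sinh(2\pi s)\,e^{-t(s^2+\nu^2)}\,.
\ee
Integrating from $t$ to $\infty$ gives
\be
h(\nu,t)=2\,\Theta(\nu)\sin2\pi\nu+\frac2\pi\int_0^\infty ds\;\frac{s\sinh2\pi s}{s^2+\nu^2}\,e^{-t(s^2+\nu^2)}\,.
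\ee
For either sign of $j$ we have $2j\kappa+(j-\kappa)^2=j^2+\kappa^2$. For $j>0$ it follows that
\be\label{coef}
\begin{aligned}
\frac{F_j-F_{-j}}{4\pi\kappa}={}&\Theta(j-\kappa)\,\frac{\sin2\pi(j-\kappa)}{2\pi\kappa}\,e^{-2jt\kappa}\\
&+\frac{2j}{\pi^2}\int_0^\infty ds\;\frac{s\sinh(2\pi s)\;e^{-t(s^2+j^2+\kappa^2)}}{[s^2+(j-\kappa)^2]\,[s^2+(j+\kappa)^2]}\,.
\end{aligned}
\ee

In the integral we substitute $\cE=(s^2+j^2+\kappa^2)/2\Phi$. Then $s\,ds=\Phi\,d\cE$, and the denominator equals $4\Phi^2(\cE^2-g^2j^2)$. This gives the density \eqref{long}.

In the first term, $\sin2\pi(j-\kappa)=-(-1)^{2j}\sin2\pi\kappa$, and $j>\kappa$ is equivalent to $j\geq j_0+\frac12$. By \eqref{split}, its contribution to \eqref{poisson} is an absolutely convergent telescoping series,
\be
-e^{S_0}\,\frac{\sin2\pi\kappa}{2\pi\kappa}\sum_{j\geq j_0+1/2}(-1)^{2j}\big(\chi_j^{\rm S}+\chi^{\rm S}_{j-1/2}\big)=e^{S_0}\,\frac{(-1)^{2j_0}\sin2\pi\kappa}{2\pi\kappa}\,\chi_{j_0}^{\rm S}\,.
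\ee
Since $(-1)^{\lfloor2\kappa\rfloor}\sin2\pi\kappa=|\sin2\pi\kappa|$, this gives \eqref{short} and completes the proof.

\end{document}
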